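\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\PW}{\mathrm{PW}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Wt}{Wt}
\DeclareMathOperator{\Sym}{Sym}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}

\begin{document}
\title{Weighted Schwartz algebras of an affine Hecke algebra}
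\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}
Let $\cH=\cH(\mathcal R,q)$ be the affine Hecke algebra attached to a
based root datum $\mathcal R$ and a positive label function $q$. It has a
basis $N_w$, indexed by the affine Weyl group $W=W_0\ltimes X$, which is
orthonormal for the canonical trace. Opdam \cite{O} decomposed the
completion $L_2(\cH)$ by a Fourier transform $\cF$, which evaluates an
element in the representations $\pi(\xi)$ induced from discrete series of
parabolic subalgebras. The parameters $\xi$ fill a finite union $\Xi$ of
complex tori, and the Plancherel measure is carried by the compact form
$\Xi_u$. Delorme and Opdam \cite{DO} then proved that $\cF$ identifies the
Schwartz algebra $\cS$ with the algebra of smooth sections over $\Xi_u$
that commute with the standard intertwining operators.

Here we determine the image of $\cF$ when a faster decay is prescribed.
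Let $C$ be a $W_0$-invariant convex polytope containing $0$, with support
function $\ell_C$, and let $\omega$ be a nondecreasing subadditive
function with $\log(1+r)\le\omega(r)=o(r)$. We consider the series
$\sum f_wN_w$ such that
\[
f_w=O\bigl(e^{-\ell_C(w)-n\omega(\|w\|)}\bigr)\quad\text{for every }n.
\]
The Main Theorem \ref{thm:main} says that they form a Fr\'echet algebra
$\cS_{C,\omega}$, and identifies its image under $\cF$. The image consists
of the sections over the closed tube $\Xi_C$ with base $C$ which have the
matching regularity up to the boundary and satisfy the Arthur--Campoli
relations. These are the linear relations between derivatives at finitely
many points of the tube that hold on $\cF(\cH)$. The rank and the labels
are arbitrary. For small $C$ the relations reduce to commutation with the
intertwining operators, and the isomorphism of \cite{DO} is the case
$C=\{0\}$, $\omega(r)=\log(1+r)$. For larger $C$ further relations appear,
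which tie together different series of representations.

The theorem of \cite{DO} is the counterpart of Harish-Chandra's theorem
for $p$-adic groups \cite{Wa}. Solleveld \cite{So} extended it to crossed
products by diagram automorphisms. At the other end of the scale,
compactly supported functions on a $p$-adic group are described by
Bernstein's matrix Paley--Wiener theorem, see \cite{He}. Intermediate
spaces defined by rationality conditions are studied in \cite{BK} and
\cite{HY}. For exponential decay the model is the theorem of Trombi and
Varadarajan \cite{TV} on spherical $L^p$-Schwartz functions, whose $p$-adic
version is due to Tadi\'c \cite{Ta}. In that commutative situation only
the principal series occurs. Discrete series enter in real rank one
\cite{Tr}, \cite{Ba}; see also \cite{PS} for symmetric spaces of split
rank one. We know of no earlier description of the full $L^p$-Schwartz
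algebra, $p<2$, of an affine Hecke algebra of higher rank.

Such a description, for all $0<p\le2$, is our first application. Next we
treat arbitrary convex open tubes. We then prove a Wiener lemma for
$\cS_{C,\omega}$ and use it to compute the spectrum of every element of
$\cH$ on $L_p$. Finally we decide which discrete series idempotents belong
to $\cS_{C,\omega}$, and pass to twisted crossed products.

The difficulty in the proof is to estimate the wave packet of a section
$\sigma$. Its values on the Bernstein elements $\theta_x$, with $x$
dominant, are sums of integrals over cosets of subtori. We move all the
contours towards a vertex of $C$. A convexity argument shows that every
residue met on the way involves $\sigma$ only at points of $\Xi_C$. Some
residues are too large, but a support property of the trace forces them to
vanish on $\cF(\cH)$. Their vanishing is therefore one of the relations
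imposed on $\sigma$. The other integrals may have poles on the boundary of
the tube. We estimate them through their Laurent coefficients, in a chamber
just beyond the vertex which depends on the direction of $x$.

Several ingredients are borrowed. The form of the relations, and the idea
of using them to cancel residues, come from Arthur's Paley--Wiener theorem
\cite{A}, which builds on work of Campoli; we use the formulation of
\cite{BSo}. The contour shifts and the uniqueness of the residues are a
version of the residue calculus of \cite{HO}, \cite{BS} and \cite{O}. The
support property of the trace is due to Opdam \cite{EO}. We prove the
versions we need. The isomorphism of \cite{DO} is not reproved: it is used
to simplify the relations for small $C$, and nowhere else in the proof.

Sections 2 and 3 introduce the algebras on the two sides of the Fourier
transform. Section 4 contains the Main Theorem and its applications. The
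residues of wave packets are studied in Section 5, and the proof is
completed in Section 6. The Appendix contains three lemmas on integrals
over tori.

\section{The affine Hecke algebra and its weighted Schwartz algebras}
Our notation follows \cite{DO}, which we quote with the numbering of the
arXiv version.

\subsection{The root datum and the Hecke algebra}
Let $\mathcal R=(X,Y,R_0,R_0^\vee,F_0)$ be a reduced based root datum, with
Weyl group $W_0$ and cone of dominant elements $X^+$. Put
$Z_X=X^+\cap(-X^+)$. The group $W=W_0\ltimes X$ acts on $X$ by affine maps
and has a length function $l$. Let $q:W\to\R_{>0}$ be length
multiplicative and equal to $1$ on elements of length $0$. The algebra
$\cH$ has a basis $(N_w)_{w\in W}$, with $N_wN_{w'}=N_{ww'}$ when the
lengths add, and $(N_s+q(s)^{-1/2})(N_s-q(s)^{1/2})=0$ for the simple
affine reflections $s$. Let $\cH_0$ be the span of the $N_w$ with
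$w\in W_0$.

We have the involution $N_w^*=N_{w^{-1}}$ and the trace
$\tau(\sum f_wN_w)=f_e$. The $N_w$ are orthonormal for
$(h,h')=\tau(h^*h')$, and $L_2(\cH)$ is the completion.

There is a homomorphism $x\mapsto\theta_x$ from $X$ to $\cH^\times$ with
$\theta_x=N_x$ for $x\in X^+$. The $\theta_x$ span a subalgebra $\cA$,
which we identify with the ring $\C[T]$ of regular functions on
$T=\operatorname{Hom}(X,\C^\times)$. The elements $N_u\theta_x$
($u\in W_0$, $x\in X$) form a basis of $\cH$. If $\alpha\in F_0$,
$s=s_\alpha$ and $n=-\langle x,\alpha^\vee\rangle>0$, the Bernstein cross
relation gives
\begin{equation}\label{eq:bern}
\theta_{s(x)}N_s-N_s\theta_x\in\sum_{j=1}^n\C\,\theta_{x+j\alpha}.
\end{equation}

Put $\fa=\R\otimes Y$. For $t\in T$ define $\log|t|\in\fa$ by
$\langle x,\log|t|\rangle=\log|x(t)|$. A subscript $u$ denotes the compact
form of a torus. We fix a $W_0$-invariant Euclidean norm on $\fa$, and use
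the dual norm on $\R\otimes X$. We write $[v]$ for the convex hull of the
orbit $W_0v$ of $v\in\fa$. If $v$ is dominant, then
\begin{equation}\label{eq:dom}
\langle x,v'\rangle\le\langle x,v\rangle\qquad(x\in X^+,\ v'\in[v]).
\end{equation}

\subsection{Two lemmas on the Bernstein elements}
\begin{lem}\label{lem:cartan}
There is a finite set $\mathcal E\subset\cH_0$ such that for all $x\in X^+$
and $w\in W_0xW_0$ we have $N_w=a\theta_xb$ for some $a,b\in\mathcal E$.
\end{lem}
\begin{proof}
For a simple reflection $s$ we have $N_{sw}=N_s^{\pm1}N_w$ and
$N_{ws}=N_wN_s^{\pm1}$. So we may take for $\mathcal E$ the set of products
of at most $|R_0|$ factors $N_{s_\alpha}^{\pm1}$, $\alpha\in F_0$.
\end{proof}

\begin{lem}[cf.\ \cite{EO}, Remark 1.15]\label{lem:supp}
For $h\in\cH$, the function $x\mapsto\tau(h\theta_x)$ on $X$ is supported
in finitely many translates of $-\Z_+F_0$.
\end{lem}
\begin{proof}
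If $x$ is not dominant, (\ref{eq:bern}) shows that $\theta_x$ lies in
$\sum_{j=1}^n\cH_0\theta_{x+j\alpha}\cH_0$ for some $\alpha\in F_0$. The
points $x+j\alpha$ are higher than $x$ and lie in the convex hull of
$W_0x$. Hence repeating this step ends after finitely many stages, and
$\theta_x\in\sum_y\cH_0\theta_y\cH_0$ with $y\in X^+\cap(x+\Z_+F_0)$. For
$y\in X^+$ the space $\cH_0\theta_y\cH_0$ lies in the span of the $N_w$
with $w\in W_0yW_0$, so $\tau$ vanishes on it unless $y=0$. Thus
$\tau(N_u\theta_x)=0$ for $u\in W_0$ and $x\notin-\Z_+F_0$. Now expand $h$
in the basis $N_u\theta_y$.
\end{proof}

\subsection{The weighted Schwartz algebras}
Throughout, $C\subset\fa$ is a $W_0$-invariant convex polytope containing
$0$. It may have empty interior. We put
\[
\ell_C(x)=\max_{\nu\in C}\langle x,\nu\rangle,\qquad
\ell_C(w)=\ell_C(w(0)),\qquad \|w\|=\|w(0)\|
\]
for $x\in X$ and $w\in W$. We also fix a nondecreasing subadditive function
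$\omega$ on $[0,\infty)$ with $\omega(r)\ge\log(1+r)$ and $\omega(r)/r\to0$
as $r\to\infty$. An example is $r^\beta+\log(1+r)$ with $0<\beta<1$. When
$\omega(r)=\log(1+r)$ we drop it from the notation.

\begin{dfn}
$\cS_{C,\omega}$ is the Fr\'echet space of series $f=\sum f_wN_w$ such that
\[
\|f\|_n:=\sup_{w\in W}|f_w|\,e^{\ell_C(w)+n\omega(\|w\|)}<\infty
\qquad(n\in\Z_+).
\]
\end{dfn}
The space $\cS_{\{0\}}$ is the Schwartz algebra $\cS\subset L_2(\cH)$, which
is a Fr\'echet algebra by \cite[Theorem 6.5]{O}. Every $\cS_{C,\omega}$
embeds continuously in $\cS$ and contains $\cH$ as a dense subspace.

\section{Fourier Transform}
\subsection{Standard induction data}\label{sub:ind}
Let $P\subset F_0$. It determines a root subsystem $R_P$, a subgroup $W_P$,
and the set $W^P$ of shortest representatives of $W_0/W_P$. Let
$\fa^P\subset\fa$ be the common kernel of the roots in $P$. Its orthogonal
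complement is spanned by $P^\vee$. Let $T^P$ and $T_P$ be the subtori of
$T$ corresponding to these two subspaces. The semisimple Hecke algebra
$\cH_P$ attached to $P$ has a finite set $\Delta_P$ of irreducible discrete
series representations.

Let $\Xi$ be the set of triples $\xi=(P,\delta,t)$ with $\delta\in\Delta_P$
and $t\in T^P$. Its components $\Xi_{P,\delta}$ are identified with the
tori $T^P$, and $\Xi_u$ is defined by $t\in T^P_u$. The representation
$\pi(\xi)$ of $\cH$ is induced from the twist of $\delta$ by $t$. It acts
on a finite dimensional Hilbert space $V_\xi$ depending only on
$(P,\delta)$. We use the following facts, see \cite[Section 4]{O} and
\cite[Section 3, Theorem 2.7, Proposition 5.5]{DO}.

\begin{enumerate}
\item[(a)] For $h\in\cH$, the operator $\pi(\xi,h)$ is a Laurent polynomial
in $t$. For $\xi\in\Xi_u$, $\pi(\xi)$ is a $*$-representation.
\item[(b)] The generalized $\cA$-weights of $\pi(\xi)$ are the points
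$w(rt)$, where $w\in W^P$ and $r$ runs over the set
$\Wt(\delta)\subset T_P$ of weights of $\delta$. Each $\log|r|$ is a
nonpositive combination of $P^\vee$. Since $w(P)$ consists of positive
roots, $\langle x,w\log|r|\rangle\le0$ for $x\in X^+$.
\item[(c)] A finite groupoid $\cW$ acts on $\Xi_u$, and there are unitary
operators $\pi(g,\xi)$ intertwining $\pi(\xi)$ with $\pi(g\xi)$.
\end{enumerate}
A \emph{section} assigns to $\xi$ an element $\sigma(\xi)\in\End(V_\xi)$.
It is \emph{equivariant} if
$\sigma(g\xi)\pi(g,\xi)=\pi(g,\xi)\sigma(\xi)$ for all $\xi\in\Xi_u$ and
all $g$. Let $\cB$ be the algebra of Laurent polynomial sections over
$\Xi$. The Fourier transform $\cF:\cH\to\cB$ is given by
$\cF(h)(\xi)=\pi(\xi,h)$.

\subsection{Fourier transform on $L_2(\cH)$ and on $\cS$}
On the compact form of $\Xi_{P,\delta}$ the Plancherel measure is
$d\mu_{Pl}=m_{P,\delta}(t)\,dt$, where $dt$ is the normalized Haar measure
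and $m_{P,\delta}$ is a positive multiple of $|c(\xi)|^{-2}$. Here $c(\xi)$
is the Macdonald $c$-function. By \cite[Definition 8.7 and Proposition
8.8]{DO} we have:
\begin{enumerate}
\item[(d)] $m_{P,\delta}$ extends to a nonzero rational function on $T^P$
which is regular near $T^P_u$. Its poles lie on finitely many hypersurfaces
$\alpha(t)=\gamma$, with $\alpha\in R_0\setminus R_P$ and
$\gamma\in\C^\times$.
\end{enumerate}

\begin{thm}[\cite{O}, Theorem 4.43]\label{thm:O}
$\cF$ extends to an isometry of $L_2(\cH)$ onto the space of equivariant
sections over $\Xi_u$ that are square integrable for the inner product
$\int\tr(\sigma^*\sigma')\,d\mu_{Pl}$.
\end{thm}
We write $\cJ$ for the inverse map, the wave packet operator.

\begin{thm}[\cite{DO}, Theorem 4.3]\label{thm:DO}
$\cF$ restricts to an isomorphism of Fr\'echet algebras from $\cS$ onto the
algebra of smooth equivariant sections over $\Xi_u$.
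\end{thm}

\subsection{Sections over tubes}
For $U\subset\fa$ put $\Xi_U=\{(P,\delta,t)\in\Xi:\log|t|\in U\}$. Let $X^P$
be the character lattice of $T^P$. For $y\in X^P$ let $\ell^P_C(y)$ be the
maximum of $\langle y,\cdot\rangle$ on $C\cap\fa^P$.

\begin{dfn}
$\cB_{C,\omega}$ is the space of families $\sigma$ of Laurent series
$\sum_{y\in X^P}\sigma_{P,\delta,y}\,y$, one for each $(P,\delta)$, with
coefficients in $\End(V_\xi)$, such that
\[
\|\sigma\|_n:=\sum_{P,\delta,y}\|\sigma_{P,\delta,y}\|\,
e^{\ell^P_C(y)+n\omega(\|y\|)}<\infty\qquad(n\in\Z_+).
\]
\end{dfn}
These norms are submultiplicative, so $\cB_{C,\omega}$ is a Fr\'echet
algebra, in which $\cB$ is dense. The series and all their termwise
derivatives converge uniformly on the compact set $\Xi_C$. An element of
$\cB_{C,\omega}$ is determined by its restriction to $\Xi_u$. The algebra
$\cB_{\{0\}}$ consists of the smooth sections over $\Xi_u$. If $0$ is
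interior to $C$, then $\cB_C$ consists of the holomorphic sections over the
interior of $\Xi_C$ all of whose derivatives are bounded.

For a finite set $E\subset\Xi_C$ and $k\in\Z_+$, let $j_{E,k}(\sigma)$ be
the family of Taylor polynomials of order $k$ of $\sigma$ at the points of
$E$. The map $j_{E,k}$ is a continuous homomorphism from $\cB_{C,\omega}$
to a finite dimensional algebra.

\begin{dfn}
$\PW_{C,\omega}$ is the set of $\sigma\in\cB_{C,\omega}$ such that
\begin{equation}\label{eq:AC}
j_{E,k}(\sigma)\in j_{E,k}(\cF(\cH))
\end{equation}
for all finite $E\subset\Xi_C$ and all $k$.
\end{dfn}
Equivalently, $\sigma$ satisfies every relation
$\sum_i\tr(A_i\,\partial_i\sigma(\xi_i))=0$ which holds on $\cF(\cH)$. Here
the sum is finite, $\xi_i\in\Xi_C$, $A_i\in\End(V_{\xi_i})$, and the
$\partial_i$ are invariant differential operators. Clearly
$\PW_{C,\omega}$ is a closed subalgebra of $\cB_{C,\omega}$. Taking
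$E=\{\xi,g\xi\}$ shows that its elements are equivariant.

\section{Main Theorem and its applications}
\begin{thm}\label{thm:main}
Let $\mathcal R$ and $q$ be arbitrary, and let $C$ and $\omega$ be as in
Section 2.
\begin{enumerate}
\item[(i)] $\cS_{C,\omega}$ is a subalgebra of $\cS$ and a Fr\'echet
algebra. The Fourier transform extends to an isomorphism of Fr\'echet
algebras
\[
\cF:\cS_{C,\omega}\longrightarrow\PW_{C,\omega}.
\]
Its inverse is $\sigma\mapsto\cJ(\sigma|_{\Xi_u})$.
\item[(ii)] There is an integer $k$, depending only on $\mathcal R$, $q$ and
$C$, such that it suffices to impose (\ref{eq:AC}) for this $k$ and for
sets $E$ of at most $k$ points.
\item[(iii)] There is a neighbourhood $U_0$ of $0$ in $\fa$, depending only
on $\mathcal R$ and $q$, such that for $C\subset U_0$ the algebra
$\PW_{C,\omega}$ consists of all equivariant elements of $\cB_{C,\omega}$.
\end{enumerate}
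\end{thm}
For $f\in\cS_{C,\omega}$ and $\xi\in\Xi_C$ we write
$\pi(\xi,f)=\cF(f)(\xi)$.

\subsection{Applications of the Main Theorem}
Assume first that $q(s)\ge1$ for all $s$. For $0<p\le2$ put
\[
\|f\|_{L_p}^p=\sum_w|f_w|^p\,q(w)^{1-p/2}.
\]
Let $\cS^p$ be the space of $f$ such that $\sum(1+\|w\|)^nf_wN_w$ has finite
$L_p$-norm for every $n$. For the Iwahori--Hecke algebra of a split
$p$-adic group these are the usual $L^p$-norm and $L^p$-Schwartz space.

For $x\in X^+$ we have
$\log q(x)=\sum_{\alpha>0}k_\alpha\langle x,\alpha^\vee\rangle$, where
$k_\alpha=\frac12\log(q_{\alpha^\vee}q_{\alpha^\vee+1})\ge0$ in terms of
the affine root labels \cite[Corollary 1.5]{EO}. Define the Minkowski sum
\[
C_p=\Bigl(\frac1p-\frac12\Bigr)\sum_{\alpha>0}k_\alpha\,
[-\alpha^\vee,\alpha^\vee].
\]

\begin{cor}[cf.\ \cite{TV}, \cite{Ta}]\label{cor:Lp}
For $0<p\le2$, $\cF$ is an isomorphism of Fr\'echet algebras from $\cS^p$
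onto $\PW_{C_p}$.
\end{cor}
\begin{proof}
For $x\in X^+$ we have $q(x)^{1/p-1/2}=e^{\ell_{C_p}(x)}$. For
$w\in W_0xW_0$ the ratio $q(w)/q(x)$ lies between two positive constants.
Since $W$ has polynomial growth, $\cS^p=\cS_{C_p}$.
\end{proof}

\begin{cor}
Let $q$ be arbitrary, and let $U\subset\fa$ be open, convex and
$W_0$-invariant, with $0\in U$. Then $\cF$ maps $\bigcap_{C\subset U}\cS_C$
isomorphically onto the algebra of holomorphic sections over $\Xi_U$ that
satisfy (\ref{eq:AC}) for all finite $E\subset\Xi_U$ and all $k$.
\end{cor}
\begin{proof}
Every compact subset of $U$ lies in the interior of an invariant polytope
$C\subset U$. So $\bigcap_C\cB_C$ is the Fr\'echet algebra of holomorphic
sections over $\Xi_U$. Apply Theorem \ref{thm:main} to each $C$.
\end{proof}

\begin{cor}[Wiener's lemma]\label{cor:wiener}
An element $f\in\cS_{C,\omega}$ is invertible in $\cS_{C,\omega}$ if and
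only if $\pi(\xi,f)$ is invertible for every $\xi\in\Xi_C$.
\end{cor}
\begin{proof}
Necessity is clear. Suppose that $\sigma=\cF(f)$ is pointwise invertible.
Consider the Banach algebra of scalar Laurent series on $T^P$ with finite
norm $\|\cdot\|_n$. A character of it is a point $t\in T^P$ with
$|y(t)|\le e^{\ell_C^P(y)+n\omega(\|y\|)}$ for all $y$. Replacing $y$ by
its large multiples gives $\log|t|\in C$. By Gelfand's theorem
$\det\sigma$ is invertible in each of these algebras, so
$\sigma^{-1}\in\cB_{C,\omega}$. In a finite dimensional algebra the inverse
of an element is a polynomial in that element. Hence $\sigma^{-1}$
satisfies (\ref{eq:AC}).
\end{proof}

For affine buildings, Kamber \cite{Ka} proved the estimate for $N_w$ used
in the next proof, and showed that eigenvalues in $p$-tempered
representations belong to the $L_p$-spectrum. Corollary \ref{cor:wiener}
gives the whole spectrum.

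\begin{cor}
Suppose that $Z_X=0$, that $q(s)>1$ for all $s$, and that $1\le p<2$. Left
multiplication by $f\in\cS^p$ is bounded for the $L_p$-norm. Its spectrum
on the completion $L_p(\cH)$ is the set of eigenvalues of the operators
$\pi(\xi,f)$ with $\xi\in\Xi_{C_p}$.
\end{cor}
\begin{proof}
The defining relations show that $N_w$ has operator norm at most
$q(w)^{1/2}$ on $L_1(\cH)$. On $L_2(\cH)$ its norm is
$O((1+\|w\|)^d)$, by Theorem \ref{thm:O} and by Theorem \ref{thm:coef}
below with $C=\{0\}$. The $L_p$-norm is the $\ell^p$-norm of
$w\mapsto f_wq(w)^{-1/2}$ for the measure $q$. By the Riesz--Thorin theorem
$N_w$ has norm $O((1+\|w\|)^dq(w)^{1/p-1/2})$ on $L_p(\cH)$. So $\cS^p$
acts continuously, and Corollary \ref{cor:wiener} shows that the spectrum
lies in the stated set.

Conversely, let $\lambda-f$ be invertible on $L_p(\cH)$, and choose
$f'\in L_p(\cH)$ with $(\lambda-f)f'=1$. Let $\xi\in\Xi_{sC_p}$ with
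$0\le s<1$. As $q(w)$ grows exponentially in $\|w\|$, Theorem
\ref{thm:coef} shows that $\pi(\xi,\cdot)$ is continuous for the
$L_p$-norm. Hence $(\lambda-\pi(\xi,f))\pi(\xi,f')=1$. So the eigenvalues
of $\pi(\xi,f)$ belong to the spectrum. Such $\xi$ are dense in
$\Xi_{C_p}$, eigenvalues vary continuously, and the spectrum is closed.
\end{proof}

Now let $q$ be arbitrary, $Z_X=0$ and $\delta\in\Delta_{F_0}$. Then
$\Xi_{F_0,\delta}$ is a point, fixed by $\cW$. Let $e_\delta\in\cS$ be the
central idempotent whose transform is $1$ at this point and $0$ elsewhere.

\begin{cor}[cf.\ \cite{Mi} for real groups]\label{cor:ds}
We have $e_\delta\in\cS_{C,\omega}$ if and only if $\delta$ is not a
subquotient of $\pi(\xi)$ for any $\xi\in\Xi_C\setminus\Xi_{F_0,\delta}$.
\end{cor}
\begin{proof}
If $\cF(e_\delta)$ satisfies (\ref{eq:AC}), then for each such $\xi$ some
$h\in\cH$ acts by $1$ on $\delta$ and by $0$ on $\pi(\xi)$. So $\delta$ is
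not a subquotient of $\pi(\xi)$. Conversely, assume the condition and fix
$E$ and $k$. By the density theorem some $h$ acts by $1$ on $\delta$ and by
$0$ on all composition factors of the $\pi(\xi)$ with
$\xi\in E\setminus\Xi_{F_0,\delta}$. The Taylor polynomials of $\cF(h)$ at
these $\xi$ are nilpotent. Hence
$j_{E,k}(\cF(h^N))=j_{E,k}(\cF(e_\delta))$ for large $N$.
\end{proof}
Every $\delta$ is a subquotient of some principal series representation.
So Theorem \ref{thm:main}(iii) cannot in general be extended to large $C$.

Finally let $G$ be a finite group of automorphisms of $\mathcal R$ that
preserve $F_0$, $q$ and $C$. Let $\cH'=\bigoplus_{g\in G}N_g\cH$ be the
crossed product, possibly twisted by a $2$-cocycle with values in
$\C^\times$. Let $\pi'(\xi)$ be the representation induced from $\pi(\xi)$,
on $\bigoplus_gN_g\otimes V_\xi$. Define $\cF'$ and $\PW'_{C,\omega}$ as
before, with $(\cH',\pi')$ in place of $(\cH,\pi)$.

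\begin{cor}[cf.\ \cite{So} for $\cS$]
$\cF'$ extends to an isomorphism of Fr\'echet algebras from
$\bigoplus_gN_g\cS_{C,\omega}$ onto $\PW'_{C,\omega}$.
\end{cor}
\begin{proof}
Each block of $\pi'(\xi,N_gf)$ is a scalar multiple of some
$\pi(\xi,g'(f))$ with $g'\in G$. So $\cF'$ extends continuously, with
values in $\PW'_{C,\omega}$. The first block column of
$\pi'(\xi,\sum N_gf_g)$ is $(\pi(\xi,f_g))_g$, so $\cF'$ is injective.

If $\sigma\in\PW'_{C,\omega}$, the blocks of its first column lie in
$\PW_{C,\omega}$. By Theorem \ref{thm:main} we may subtract an element of
the image and assume that they vanish. Let $\xi\in\Xi_u$. The twists of
$\pi(\xi)$ by $G$ are equivalent to representations $\pi(\xi')$ with
$\xi'\in\Xi_u$. Choose $h=\sum N_gh_g\in\cH'$ whose transform agrees with
$\sigma$ at these $\xi'$ and at $\xi$. Every $h_g$ annihilates all these
twists, so $\sigma(\xi)=\pi'(\xi,h)=0$. Thus $\cF'$ is onto, and the open
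mapping theorem applies.
\end{proof}

\section{Residues of wave packets}
For a continuous section $\sigma$ over $\Xi_u$ and $x\in X$ put
\begin{equation}\label{eq:u}
u_\sigma(x)=\int_{\Xi_u}\tr\bigl(\sigma(\xi)\pi(\xi,\theta_x)\bigr)
\,d\mu_{Pl}(\xi).
\end{equation}
By Theorem \ref{thm:O}, $u_{\cF(h)}(x)=\tau(h\theta_x)$ for $h\in\cH$. In
this section $\sigma$ is polynomial, but it need not be equivariant.

\subsection{Cosets, walls and chambers}\label{sub:walls}
Let $\Gamma\subset\C^\times$ be a finite set, to be chosen in Subsection
\ref{sub:exp}. Consider the hypersurfaces $\alpha(t)=\gamma$ in $T$, for
$\alpha\in R_0$ and $\gamma\in\Gamma$. Let $\cL$ be the finite set
consisting of $T$ and of the connected components of all their
intersections.

For $L\in\cL$ let $R_L$ be the set of roots that are constant on $L$. Let
$\fa^L$ be their common kernel and $\fa_L$ its orthogonal complement. Then
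$L$ is a coset of the subtorus $T^L$ corresponding to $\fa^L$. The
orthogonal projection $\pr^L$ onto $\fa^L$ is the average over the Weyl
group of $R_L$. Therefore it is defined over $\mathbb Q$, and
\begin{equation}\label{eq:pr}
\pr^L(v)\in[v]\qquad(v\in\fa).
\end{equation}
Let $p_L$ be the orthogonal projection of $\fa$ onto the affine subspace
$\log|L|$. Its linear part is $\pr^L$. For $\nu\in\fa$ put
\[
L_\nu=\{t\in L:\log|t|=p_L(\nu)\}.
\]
This is a coset of $T^L_u$, and $\int_{L_\nu}$ denotes integration for its
invariant probability measure. Put
\[
D_L=\prod_{\alpha\in R_0\setminus R_L}\ \prod_{\gamma\in\Gamma}
(1-\gamma^{-1}\alpha),\qquad \cO_L=\C[L][D_L^{-1}].
\]
The \emph{walls of $L$} are the affine hyperplanes
\[
\{\nu\in\fa:\langle\alpha,p_L(\nu)\rangle=\log|\gamma|\}\qquad
(\alpha\in R_0\setminus R_L,\ \gamma\in\Gamma).
\]
A point is \emph{regular} if it lies on no wall of any $L\in\cL$. A
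\emph{chamber} is a connected component of the set of regular points. For
$F\in\cO_L$ the integral $\int_{L_\nu}F$ is defined when $\nu$ is on no wall
of $L$. By Cauchy's theorem it is constant as long as $\nu$ crosses no wall
of $L$.

An element $g$ of the complex symmetric algebra $\Sym(\fa)$ is both a
polynomial function on $X$ and an invariant differential operator
$\partial_g$ on $T$, with $\partial_gx=g(x)x$. For each $L$ we fix a basis
$(g_{L,i})_i$ of $\Sym(\fa_L)$ consisting of homogeneous elements. For
$L=T$ it has the single element $1$.

\subsection{The expansion of a wave packet}\label{sub:exp}
\begin{lem}\label{lem:weights}
Fix $(P,\delta)$. There is a finite union $B\subset T^P$ of hypersurfaces
$\alpha(t)=\gamma$, with $\alpha\in R_0\setminus R_P$, such that for
$t\notin B$, $\xi=(P,\delta,t)$ and $x\in X$,
\[
m_{P,\delta}(t)\,\pi(\xi,\theta_x)=
\sum_{w\in W^P}\sum_{r\in\Wt(\delta)}x(w(rt))\,Q_{w,r}(t,x).
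\]
Here $Q_{w,r}$ is a polynomial in $x$ whose coefficients are regular
functions from $T^P\setminus B$ to $\End(V_\xi)$.
\end{lem}
\begin{proof}
Consider the set of $t$ with $w(rt)=w'(r't)$, where $(w,r)\ne(w',r')$. It is
empty if $w=w'$. Otherwise $w''=w^{-1}w'\notin W_P$, and the set is empty or
a coset of the group $\{t\in T^P:w''(t)=t\}$. The pointwise stabilizer in
$W_0$ of $\{\nu\in\fa^P:w''\nu=\nu\}$ is generated by reflections and
contains $w''$. So it contains some $s_\alpha$ with $\alpha\notin R_P$, and
this $\alpha$ takes finitely many values on our coset. Thus we can choose
$B$ containing all these sets, and also the poles of $m_{P,\delta}$.

Over the affine variety $U=T^P\setminus B$ the graphs of the maps
$t\mapsto w(rt)$ are disjoint. So their ideals in $\C[U]\otimes\cA$ are
pairwise comaximal. By fact (b) of Subsection \ref{sub:ind}, a power of
their product annihilates $\C[U]\otimes V_\xi$. The Chinese remainder
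theorem now shows that the projections onto the generalized weight spaces
are regular on $U$. On the weight space of $w(rt)$, the representation
$x\mapsto x(w(rt))^{-1}\pi(\xi,\theta_x)$ of $X$ is unipotent. By the
binomial formula it is polynomial in $x$, with coefficients regular on $U$.
\end{proof}

We now choose $\Gamma$. For every $(P,\delta)$ and $r\in\Wt(\delta)$, it
must contain $\alpha(r)$ for $\alpha\in P$, and $\alpha(r)\gamma$ for each
pair $(\alpha,\gamma)$ used to define $B$. Then each coset $L=w(rT^P)$ with
$w\in W^P$ belongs to $\cL$. It comes with an isomorphism
\begin{equation}\label{eq:iota}
\iota:L\to\Xi_{P,\delta},\qquad\iota(w(rt))=(P,\delta,t),
\end{equation}
and the coefficients of $Q_{w,r}$ pull back to matrices over $\cO_L$. There
are finitely many such pairs $(L,\iota)$. Since $p_L(0)=w\log|r|$, a point
$t\in L$ has $\iota(t)\in\Xi_C$ if and only if $\log|t|-p_L(0)\in C$.

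\begin{dfn}\label{dfn:local}
Let $\mu\in C$ and $M\in\cL$. A linear map $\Phi:\cB\to\C[M]$ is
$(C,\mu)$-local if it is a finite sum of maps
\[
\sigma\longmapsto a\cdot\bigl(\tr(A\,\partial\sigma)\circ\iota\bigr)\big|_M.
\]
Here $a\in\C[M]$, $A$ is a constant matrix, $\partial$ is an invariant
differential operator on $T^P$, and $(L,\iota)$ is a pair (\ref{eq:iota})
with $M\subset L$ and $p_M(\mu)-p_L(0)\in C$.
\end{dfn}
The last condition says that $\iota(M_\mu)\subset\Xi_C$.

\begin{prop}\label{prop:exp}
Let $\mu\in C$, and let $\fc$ be a chamber with $\mu\in\bar\fc$. There are
$k\in\Z_+$ and $(C,\mu)$-local maps $\Phi_{M,i}:\cB\to\C[M]$, almost all
zero, such that
\begin{equation}\label{eq:exp}
u_\sigma(x)=\sum_{M,i}g_{M,i}(x)\int_{M_\nu}D_M^{-k}\,\Phi_{M,i}(\sigma)\,x
\end{equation}
for all $\sigma\in\cB$, $x\in X$ and $\nu\in\fc$.
\end{prop}
\begin{proof}
There are finitely many vectors $p_M(\mu)-p_L(0)$. Choose $\kappa>0$ such
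that each of them lying within distance $4\kappa$ of $C$ belongs to $C$.
We also require each $m_{P,\delta}$ to be regular where
$\|\log|t|\|\le\kappa$. Choose $\nu_0$ with $\|\nu_0\|<\kappa$ such that all
points of $W_0\nu_0$ are regular. Choose $\nu_1\in\fc$ with
$\|\nu_1-\mu\|<\kappa$.

In (\ref{eq:u}), move the contour in each $T^P$ to the torus on which
$\log|t|$ is the projection of $\nu_0$ to $\fa^P$. No pole is crossed. The
new contour misses $B$, because $\nu_0$ is regular. The map $t\mapsto w(rt)$
carries it onto $L_{w\nu_0}$, where $L=w(rT^P)$. By Lemma
\ref{lem:weights}, $u_\sigma(x)$ is therefore a finite sum of expressions
\[
g(x)\int_{L_{w\nu_0}}b\cdot(\tr(A\sigma)\circ\iota)\cdot x,
\]
with $g\in\Sym(\fa)$, $b\in\cO_L$ and $A$ independent of $\sigma$ and $x$.

Apply Lemma \ref{lem:shift} to move each base point $w\nu_0$ to $\nu_1$,
and pass to a common denominator on each $M$. This gives (\ref{eq:exp})
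for $\nu=\nu_1$, hence for all $\nu\in\fc$. The cosets $M\subset L$ arising
from the above expression satisfy
\[
p_M(\nu_1)-p_L(w\nu_0)\in[\nu_1-w\nu_0].
\]
Every point of the right side is within $2\kappa$ of $[\mu]\subset C$. The
left side is within $2\kappa$ of $p_M(\mu)-p_L(0)$. By the choice of
$\kappa$ this last vector lies in $C$. So the $\Phi_{M,i}$ are
$(C,\mu)$-local.
\end{proof}

\subsection{Vanishing of the large residues}
\begin{dfn}
A coset $M\in\cL$ is admissible for the chamber $\fc$ if
\begin{equation}\label{eq:adm}
\langle x,p_M(\nu)\rangle\le\langle x,\nu\rangle
\qquad\text{for all }x\in X^+
\end{equation}
and all $\nu\in\fc$.
\end{dfn}
In that case (\ref{eq:adm}) also holds for $\nu\in\bar\fc$.

\begin{prop}\label{prop:van}
In any expansion (\ref{eq:exp}), if $M$ is not admissible for $\fc$, then
$\Phi_{M,i}(\cF(h))=0$ for all $h\in\cH$ and all $i$.
\end{prop}
\begin{proof}
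Fix $h$ and $\nu\in\fc$, and put $F_{M,i}=D_M^{-k}\Phi_{M,i}(\cF(h))$. Write
$F$ for the single function belonging to $M=T$. By linearity,
\[
\tau(ha)=\sum_{M,i}\int_{M_\nu}F_{M,i}\,\partial_{g_{M,i}}a
\qquad(a\in\cA=\C[T]).
\]
The function $D_T$ vanishes on every $M\ne T$. So for large $N$ the function
$D_T^NF$ is a Laurent polynomial, and
$\tau(hD_T^N\theta_x)=\int_{T_\nu}D_T^NF\,x$ for all $x$. For the formal
series $\Theta=\sum_x\tau(h\theta_x)\,\theta_{-x}$ this says that
$D_T^N\Theta=D_T^NF$.

By Lemma \ref{lem:supp}, $\Theta$ belongs to the ring of series supported in
finitely many translates of $\Z_+F_0$. Each factor of $D_T$ is invertible in
this ring. Its inverse is a monomial multiple of a geometric series in a
positive root. All these series converge on $T_{\nu_0}$ when
$\langle\alpha,\nu_0\rangle$ is sufficiently negative for all
$\alpha\in F_0$. For such $\nu_0$, $\Theta$ is the Laurent expansion of $F$
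on $T_{\nu_0}$, that is,
\[
\tau(h\theta_x)=\int_{T_{\nu_0}}F\,x\qquad(x\in X).
\]

We can take $\nu_0$ regular and such that $v=\nu-\nu_0$ is dominant. Move
this integral from $\nu_0$ to $\nu$ by Lemma \ref{lem:shift}. We get a
second expansion of $\tau(h\theta_x)$ at $\nu$, involving only cosets $M$
with $p_M(\nu)\in\nu-v+[v]$. By (\ref{eq:dom}) these satisfy (\ref{eq:adm})
at $\nu$. By Lemma \ref{lem:uniq} the two expansions coincide. Hence
$F_{M,i}=0$ whenever (\ref{eq:adm}) fails at $\nu$. As $\nu\in\fc$ was
arbitrary and $F_{M,i}$ does not depend on it, the result follows.
\end{proof}

\section{Proof of the main theorem}
\subsection{Estimates for the coefficients of $\pi(\xi)$ on the tube}
The next proof adapts that of \cite[Theorem 6.1]{DO}, keeping track of the
exact exponent.

\begin{thm}\label{thm:coef}
There are constants $c,d,K$ such that
\[
\|\pi(\xi,N_w)\|\le c\,(1+\|w\|)^d\,e^{\ell_C(w)}
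\qquad(w\in W,\ \xi\in\Xi_C),
\]
and such that only characters $y$ with $\|y\|\le K(1+\|w\|)$ occur in
$\cF(N_w)$.
\end{thm}
\begin{proof}
By Lemma \ref{lem:cartan} we may assume that $w=x\in X^+$. Subdivide the
dominant cone into finitely many pointed rational cones, and apply Gordan's
lemma to each. We get $x_1,\dots,x_m\in X^+$ and $K_0$ such that every
$x\in X^+$ is a sum $\sum n_ix_i$ with $n_i\in\Z_+$ and
$\sum n_i\le K_0\|x\|$. Since $\theta_x=\prod\theta_{x_i}^{n_i}$, the second
assertion follows.

Let $\xi=(P,\delta,t)\in\Xi_C$, and let $\nu\in C$ be the dominant conjugate
of $\log|t|$. By fact (b) and (\ref{eq:dom}), the operators
$A_i=e^{-\langle x_i,\nu\rangle}\pi(\xi,\theta_{x_i})$ have spectral radius
at most $1$. Their norms are bounded on the compact set $\Xi_C$. By
\cite[Lemma 7.1]{DO}, an operator $A$ of spectral radius at most $1$ on a
normed space of dimension $e$ satisfies
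$\|A^n\|\le c'(1+\|A\|)^{e-1}(1+n)^e$, with $c'$ depending only on the
space. Now use
$\pi(\xi,\theta_x)=e^{\langle x,\nu\rangle}\prod A_i^{n_i}$ and
$\langle x,\nu\rangle\le\ell_C(x)$.
\end{proof}

\begin{cor}\label{cor:forward}
$\cF$ extends to a continuous injective map
$\cS_{C,\omega}\to\PW_{C,\omega}$. On $\Xi_u$ it agrees with the transform
of Theorem \ref{thm:O}.
\end{cor}
\begin{proof}
For $\sigma\in\cB$, Cauchy's inequality gives
$\|\sigma_{P,\delta,y}\|e^{\ell_C^P(y)}\le\sup_{\Xi_C}\|\sigma\|$. Combine
this with Theorem \ref{thm:coef} and the subadditivity of $\omega$. For each
$n$ we get $c$ and $n'$ with
$\|\cF(N_w)\|_n\le c\,e^{\ell_C(w)+n'\omega(\|w\|)}$. Since
$\sum_we^{-n_0\omega(\|w\|)}$ converges for large $n_0$, $\cF$ extends
continuously to a map into $\cB_{C,\omega}$. The other assertions follow
from the density of $\cH$, the closedness of $\PW_{C,\omega}$, and Theorem
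\ref{thm:O}.
\end{proof}

\subsection{Wave packets}
Fix $\mu\in C$. For $M\in\cL$, choose a complement $\Lambda_M\subset X$ to
the lattice of characters that are constant on $M$. The restrictions of the
$y\in\Lambda_M$ form a basis of $\C[M]$. Let $\cA_{M,\mu}$ be the Fr\'echet
algebra of series $\phi=\sum_{y\in\Lambda_M}\phi_y\,y$ with
\[
\|\phi\|_n:=\sum_y|\phi_y|\,e^{\langle y,p_M(\mu)\rangle+n\omega(\|y\|)}
<\infty\qquad(n\in\Z_+).
\]
Such a series converges uniformly on $M_\mu$, and is determined by its sum
there.

\begin{lem}\label{lem:local}
A $(C,\mu)$-local map $\Phi:\cB\to\C[M]$ extends to a continuous map
$\cB_{C,\omega}\to\cA_{M,\mu}$. On $M_\mu$, the function $\Phi(\sigma)$ is
still given by the formula of Definition \ref{dfn:local}.
\end{lem}
\begin{proof}
Multiplication by $a$ is continuous. So is $\partial$, because
$\omega(r)\ge\log(1+r)$. For $y'\in X^P$, the function $y'\circ\iota$ on $M$
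is a constant multiple of a single $y\in\Lambda_M$. The map $y'\mapsto y$ is
additive, so $\|y\|\le K\|y'\|$ for some integer $K$. Since
$\iota(M_\mu)\subset\Xi_C$, the constant modulus of $y'\circ\iota$ on
$M_\mu$ is at most $e^{\ell^P_C(y')}$. Hence
$\|y'\circ\iota\|_n\le e^{\ell^P_C(y')+nK\omega(\|y'\|)}$, which gives
continuity. The last assertion follows from the density of $\cB$.
\end{proof}

For each chamber $\fc$ with $\mu\in\bar\fc$, fix an expansion
(\ref{eq:exp}) with $(C,\mu)$-local maps $\Phi^{\fc}_{M,i}$. We say that
$\sigma\in\cB_{C,\omega}$ has property $(V_\mu)$ if
$\Phi^{\fc}_{M,i}(\sigma)=0$ for all these $\fc$, all $M$ not admissible for
$\fc$, and all $i$.

\begin{thm}\label{thm:wave}
For every $n$ there are $c$ and $n'$ such that
\[
|u_\sigma(x)|\le c\,\|\sigma\|_{n'}\,
e^{\langle x,\mu\rangle-n\omega(\|x\|)}
\]
for all $x\in X^+$ and all $\sigma\in\cB_{C,\omega}$ with property
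$(V_\mu)$.
\end{thm}
\begin{proof}
The case $x=0$ is clear, so let $x\ne0$. Fix $\epsilon>0$ such that the
closed ball of radius $\epsilon$ about $\mu$ meets only walls through $\mu$.
Let $\nu$ be the point of this ball with
\[
\langle x,\nu\rangle=\langle x,\mu\rangle-\epsilon\|x\|.
\]
Choose a chamber $\fc$ with $\nu\in\bar\fc$. Then also $\mu\in\bar\fc$.
There are finitely many chambers, so the constants below can be taken
independent of $\fc$.

For $z\in X$ let $K_M(z)=\int_{M_{\nu'}}D_M^{-k}z$, with $\nu'$ any point
of $\fc$. By Lemma \ref{lem:kernel} there are $c$ and $N$, independent of
$x$ and $z$, with
\begin{equation}\label{eq:K}
|K_M(z)|\le c\,(1+\|z\|)^N
\min\bigl(e^{\langle z,p_M(\mu)\rangle},\,e^{\langle z,p_M(\nu)\rangle}\bigr).
\end{equation}
For $\sigma\in\cB$, equation (\ref{eq:exp}) reads
\begin{equation}\label{eq:series}
u_\sigma(x)=\sum_{M,i}g_{M,i}(x)\sum_{y\in\Lambda_M}
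\Phi^{\fc}_{M,i}(\sigma)_y\,K_M(x+y).
\end{equation}
For fixed $x$ both sides are continuous on $\cB_{C,\omega}$. For the left
side this holds because $0\in C$. For the right side it follows from
(\ref{eq:K}) and Lemma \ref{lem:local}. So (\ref{eq:series}) holds on
$\cB_{C,\omega}$. If $\sigma$ has property $(V_\mu)$, only admissible $M$
contribute. Fix such an $M$ and put $\phi=\Phi^{\fc}_{M,i}(\sigma)$.

First let $\|y\|\le\|x\|/2$. By (\ref{eq:adm}) at $\nu$, and since
$\|p_M(\nu)-p_M(\mu)\|\le\epsilon$,
\begin{align*}
\langle x+y,p_M(\nu)\rangle
&\le\langle x,\nu\rangle+\langle y,p_M(\mu)\rangle+\epsilon\|y\|\\
&\le\langle x,\mu\rangle+\langle y,p_M(\mu)\rangle-\epsilon\|x\|/2.
\end{align*}
Therefore
\[
\sum_{\|y\|\le\|x\|/2}|\phi_yK_M(x+y)|\le
c\,(1+2\|x\|)^N\,e^{\langle x,\mu\rangle-\epsilon\|x\|/2}\,\|\phi\|_0.
\]
Next let $\|y\|>\|x\|/2$. Then $\omega(\|x\|)\le2\omega(\|y\|)$ and
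$1+\|x+y\|\le3e^{\omega(\|y\|)}$. Using (\ref{eq:K}) and (\ref{eq:adm}) at
$\mu$, we obtain for every $m\in\Z_+$
\[
\sum_{\|y\|>\|x\|/2}|\phi_yK_M(x+y)|\le
3^Nc\,e^{\langle x,\mu\rangle-m\omega(\|x\|)}\,\|\phi\|_{2m+N}.
\]
Since $\omega(r)=o(r)$, the first sum also satisfies a bound of this form.
Taking $m=n+\deg g_{M,i}$ absorbs the factor $g_{M,i}(x)$. Lemma
\ref{lem:local} now gives the theorem.
\end{proof}

\subsection{End of the proof of the Main Theorem}
For each vertex $\mu$ of $C$, fix expansions as above. Let $\mathcal V$ be
the set of equivariant $\sigma\in\cB_{C,\omega}$ such that
$\cF(b)\sigma\cF(a)$ has property $(V_\mu)$ for every vertex $\mu$ and all
$a,b$ in the set $\mathcal E$ of Lemma \ref{lem:cartan}.

\emph{Step 1: the relations imply $\sigma\in\mathcal V$.} Only finitely many
nonzero local maps are involved. Let $k\ge2$ bound the number of summands
and the order of differentiation in each of them. Suppose that
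$\sigma\in\cB_{C,\omega}$ satisfies (\ref{eq:AC}) for this $k$ and for all
$E$ with $|E|\le k$. Then $\sigma$ is equivariant. Let
$\Phi=\Phi^{\fc}_{M,i}$ with $M$ not admissible, and let $t\in M_\mu$. By
Lemma \ref{lem:local}, the number $\Phi(\cF(b)\sigma\cF(a))(t)$ depends only
on $j_{E,k}(\sigma)$, for a set $E\subset\Xi_C$ of at most $k$ points. So it
equals $\Phi(\cF(bha))(t)$ for some $h\in\cH$. This is zero by Proposition
\ref{prop:van}. Hence $\sigma\in\mathcal V$.

\emph{Step 2: $\mathcal V\subset\cF(\cS_{C,\omega})$.} Let
$\sigma\in\mathcal V$ and $f=\cJ(\sigma|_{\Xi_u})\in L_2(\cH)$. Given
$w\in W$, let $x\in X^+$ be such that $w^{-1}\in W_0xW_0$, and write
$N_{w^{-1}}=a\theta_xb$ with $a,b\in\mathcal E$. By Theorem \ref{thm:O},
\[
f_w=(N_w,f)=\int_{\Xi_u}\tr\bigl(\pi(\xi,N_{w^{-1}})\sigma(\xi)\bigr)
\,d\mu_{Pl}=u_{\cF(b)\sigma\cF(a)}(x).
\]
We have $w(0)\in W_0(-x)$. So $\|w\|=\|x\|$, and
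$\ell_C(w)=-\langle x,\mu\rangle$ for some vertex $\mu$ of $C$. Theorem
\ref{thm:wave} for this vertex gives
\begin{equation}\label{eq:inv}
\|f\|_n\le c\,\|\sigma\|_{n'},
\end{equation}
with $c$ and $n'$ depending on $n$ but not on $\sigma$. Thus
$f\in\cS_{C,\omega}$. The continuous sections $\cF(f)$ and $\sigma$ agree
almost everywhere on $\Xi_u$, so they are equal in $\cB_{C,\omega}$.

\emph{Step 3: proof of (i) and (ii).} By Corollary \ref{cor:forward} and the
two steps above,
\[
\cF(\cS_{C,\omega})\subset\PW_{C,\omega}\subset\mathcal V
\subset\cF(\cS_{C,\omega}).
\]
So these spaces are equal, and Step 1 proves (ii). The inverse of $\cF$ is
continuous by (\ref{eq:inv}). Transport the product of $\PW_{C,\omega}$ to
$\cS_{C,\omega}$. The result is continuous and agrees with the product of
$\cS$ on the dense subspace $\cH$, hence everywhere. This proves (i).

\emph{Step 4: proof of (iii).} Let $U_0$ be an open ball about $0$ that
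meets only walls through $0$, and let $C\subset U_0$. If $\mu\in C$ and
$\mu\in\bar\fc$, then $0\in\bar\fc$. Take the expansion that Proposition
\ref{prop:exp} provides for the polytope $\{0\}$, the point $0$ and the
chamber $\fc$. The pairs $M\subset L$ in its local maps satisfy
$p_M(0)=p_L(0)$. Hence $p_M(\mu)-p_L(0)=\pr^M(\mu)$, which lies in $C$ by
(\ref{eq:pr}). So these maps are also $(C,\mu)$-local, and we may use them
to define $\mathcal V$.

Let $\sigma\in\cB_{C,\omega}$ be equivariant, and put
$\sigma'=\cF(b)\sigma\cF(a)$. By Theorem \ref{thm:DO}, $\sigma'$ lies in the
closure of $\cF(\cH)$ in $\cB_{\{0\}}$. By Lemma \ref{lem:local} for the
polytope $\{0\}$, each coefficient $\Phi^{\fc}_{M,i}(\cdot)_y$ extends
continuously from $\cB$ to $\cB_{\{0\}}$. On $\cB_{C,\omega}$ this extension
agrees with the one used above, because $\cB$ is dense. If $M$ is not
admissible, it vanishes on $\cF(\cH)$ by Proposition \ref{prop:van}, hence
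on $\sigma'$. Thus $\sigma\in\mathcal V=\PW_{C,\omega}$, and the Main
Theorem is proved. \qed

\section{Appendix: Contour shifts}
We use the notation of Subsection \ref{sub:walls}, with $\Gamma$ arbitrary.
Compare \cite[Section 3]{HO} and \cite[Section 3]{O}. What we need beyond
the usual statements is the location (\ref{eq:loc}) of the residues.

\begin{lem}\label{lem:shift}
Let $L\in\cL$, $b\in\cO_L$ and $g\in\Sym(\fa)$, and let $\nu_0,\nu_1$ be
regular. There are linear maps $\Psi_{M,i}:\C[L]\to\cO_M$, for $M\in\cL$
with $M\subset L$, almost all zero, such that
\begin{equation}\label{eq:shift}
g(x)\int_{L_{\nu_0}}b\,\phi\,x=
\sum_{M,i}g_{M,i}(x)\int_{M_{\nu_1}}\Psi_{M,i}(\phi)\,x
\end{equation}
for all $\phi\in\C[L]$ and $x\in X$. Each $\Psi_{M,i}$ is a finite sum of
maps $\phi\mapsto b'\cdot(\partial\phi)|_M$, with $b'\in\cO_M$ and
$\partial\in\Sym(\fa^L)$. It is zero unless
\begin{equation}\label{eq:loc}
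p_M(\nu_1)\in p_L(\nu_0)+[\nu_1-\nu_0].
\end{equation}
\end{lem}
\begin{proof}
The integrals depend only on the chambers of $\nu_0$ and $\nu_1$. For each
of the finitely many $M$, condition (\ref{eq:loc}) is closed in
$(\nu_0,\nu_1)$. After a small perturbation we may therefore assume that no
point of the segment $\nu(s)=\nu_0+sv$, where $v=\nu_1-\nu_0$ and
$0\le s\le1$, lies on two distinct walls.

By a \emph{term on $M$ at $\nu$} we mean an expression
$g'(x)\int_{M_\nu}b'\,(\partial\phi)\,x$, where $g'\in\Sym(\fa)$,
$b'\in\cO_M$ and $\partial\in\Sym(\fa^L)$ do not depend on $\phi$ or $x$.
We claim that, for regular $\nu(s)$, the left side of (\ref{eq:shift}) is a
finite sum of terms at $\nu(s)$ on cosets $M\subset L$ with
\begin{equation}\label{eq:locs}
p_M(\nu(s))\in p_L(\nu_0)+s[v].
\end{equation}
This holds for $s=0$. If $M$ satisfies (\ref{eq:locs}) at $s$, it does so at
every $s'>s$, because by (\ref{eq:pr})
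\[
p_M(\nu(s'))-p_M(\nu(s))=(s'-s)\pr^M(v)\in(s'-s)[v].
\]
So it remains to examine a term on $M$ when $\nu(s)$ passes through a point
$\nu^*$ of a wall $H$ of $M$.

Let $H$ be defined by the root $\alpha\notin R_M$. Let $\eta\in Y$ be a
positive multiple of $\pr^M(\alpha^\vee)$; it is normal to $H$. Let $T'$ be
the identity component of the kernel of $\alpha$ in $T^M$, and fix
$t_0\in M_{\nu^*}$. The map $(t',z)\mapsto t_0t'z^\eta$ is a finite covering
$T'\times\C^\times\to M$. It carries
$T'_u\times\{|z|=e^{\pm\epsilon}\}$ onto $M_{\nu^*\pm\epsilon\eta}$ and
respects the invariant probability measures. For small $\epsilon$ these two
contours give the term on the two sides of $H$.

The factors $1-\gamma^{-1}\beta$ of $D_M$ are of two kinds. If $\beta$ is
nontrivial on $T'$, the corresponding wall is not parallel to $H$, so it
misses $\nu^*$. For small $\epsilon$ such a factor has no zero with
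$t'\in T'_u$ and $e^{-\epsilon}\le|z|\le e^\epsilon$. If $\beta$ is trivial
on $T'$, the factor is a nonconstant function of $z$ alone. For small
$\epsilon$, the zeros in this annulus of the factors of the second kind are
finitely many points $z_j$ of the unit circle.

Put $M_j=t_0T'z_j^\eta$. It is a component of the intersection of $M$ with a
hypersurface $\beta=\gamma$, so $M_j\in\cL$. We have
$p_{M_j}(\nu^*)=p_M(\nu^*)$, and $D_{M_j}$ is the product of the factors of
the first kind. By the residue theorem in $z$, the terms on the two sides of
$H$ differ by the sum over $j$ of
\[
\pm g'(x)\int_{t\in(M_j)_{\nu^*}}x(t)\,
\operatorname*{Res}_{\zeta=0}
\Bigl((b'\,\partial\phi)(t\exp(\zeta\eta))\,e^{\zeta\langle x,\eta\rangle}
\Bigr).
\]
The Laurent coefficients in $\zeta$ of $b'(t\exp(\zeta\eta))$ belong to
$\cO_{M_j}$. So this is a finite sum of terms on $M_j$ at $\nu^*$. The walls
of $M_j$ have normals orthogonal to $\eta$, so $H$ is not one of them, and
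the new terms can be moved past $\nu^*$ unchanged. Finally $M_j$ inherits
(\ref{eq:locs}) from $M$ at $\nu^*$. This proves the claim.

It remains to bring the polynomials $g'$ into $\Sym(\fa_M)$. We have
$\Sym(\fa)=\Sym(\fa_M)\otimes\Sym(\fa^M)$. For $\eta\in\fa^M$ and
$F\in\cO_M$, integration by parts gives
\[
\langle x,\eta\rangle\int_{M_{\nu_1}}F\,x
=-\int_{M_{\nu_1}}(\partial_\eta F)\,x.
\]
Repeated use of this identity removes the second factor.
\end{proof}

\begin{lem}\label{lem:uniq}
Let $\nu$ be regular, and let $F_{M,i}\in\cO_M$ be almost all zero. If
$\sum_{M,i}g_{M,i}(x)\int_{M_\nu}F_{M,i}\,x=0$ for all $x\in X$, then all
$F_{M,i}$ are zero.
\end{lem}
\begin{proof}
By linearity,
\begin{equation}\label{eq:lin}
\sum_{M,i}\int_{M_\nu}F_{M,i}\,\partial_{g_{M,i}}a=0\qquad(a\in\C[T]).
\end{equation}
Suppose that some coset carries a nonzero $F_{M,i}$, and let $L$ be one of
maximal dimension. Choose $a_0\in\C[T]$ which vanishes on all the other such
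cosets but not identically on $L$. Let $d$ be the largest degree of a
$g_{L,i}$ with $F_{L,i}\ne0$.

Let $y_1,\dots,y_r$ be a basis of the lattice of characters constant on $L$.
It restricts to a basis of $\fa_L^*$. Put $z_j=y_j/y_j(L)-1$, so that
$z_j(t\exp v)=e^{\langle y_j,v\rangle}-1$ for $t\in L$. Apply (\ref{eq:lin})
to $a=a_0^Nz^\beta x$, where $N$ is large, $\beta$ is a multi-index with
$|\beta|=d$, and $x\in X$. Only the terms on $L$ of degree $d$ survive:
\[
\int_{L_\nu}\Bigl(\sum_{\deg g_{L,i}=d}(g_{L,i},y^\beta)\,F_{L,i}\Bigr)
a_0^N\,x=0.
\]
Here $(\cdot,\cdot)$ is the perfect pairing between $\Sym^d(\fa_L)$ and
$\Sym^d(\fa_L^*)$. Since $x$ is arbitrary and $L_\nu$ is Zariski dense in
$L$, the sum in parentheses vanishes for every $\beta$. So $F_{L,i}=0$
whenever $\deg g_{L,i}=d$, a contradiction.
\end{proof}

\begin{lem}\label{lem:kernel}
Let $\fc$ be a chamber, $M\in\cL$ and $k\in\Z_+$. For $z\in X$ put
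$K_M(z)=\int_{M_{\nu'}}D_M^{-k}z$, with $\nu'\in\fc$. For every compact
subset of $\bar\fc$ there are $c$ and $N\in\Z_+$ such that
\[
|K_M(z)|\le c\,(1+\|z\|)^N\,e^{\langle z,p_M(\nu)\rangle}
\]
for all $z\in X$ and all $\nu$ in that subset.
\end{lem}
\begin{proof}
Fix $\nu_*\in\fc$. Put $s=(1+\|z\|)^{-1}$ and compute $K_M(z)$ at the point
$\nu'=(1-s)\nu+s\nu_*$ of $\fc$. For a factor $1-\gamma^{-1}\alpha$ of
$D_M$, the affine function
$\lambda=\langle\alpha,p_M(\cdot)\rangle-\log|\gamma|$ has constant sign on
$\fc$. So $|\lambda(\nu')|\ge s|\lambda(\nu_*)|$. On $M_{\nu'}$ the factor
therefore has modulus at least $|1-e^{\lambda(\nu')}|\ge c's$, for a
constant $c'>0$. Also
$\langle z,p_M(\nu')\rangle\le\langle z,p_M(\nu)\rangle+\|\nu_*-\nu\|$.
Estimating the integral by the supremum of the integrand gives the result.
\end{proof}

\end{document}
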